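\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ham}{{\cal H}}

\begin{document}

\title{Exact stochastic time-dependent Hartree-Fock\\ with minimal statistical error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least noise with which the dynamics of $N$ pairwise-interacting
fermions can be written exactly as an average of Slater determinants. It is
the value of a semidefinite program, and it is reached to any accuracy by
stochastic wave equations whose orbitals stay orthonormal for all time.
We prove matching lower bounds on the statistical error of all competing
schemes, with corrections controlled uniformly in the size of the system.
Closed shells, Helium and the electron gas are treated as examples. The
short-time result is extended to bosons and to paired states.
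\end{abstract}

{Pacs 03.65.-w, 02.50.Ey, 02.70.Ss}

\section{Introduction}

The wavefunction of interacting electrons or nucleons can be represented
without approximation as the mean of random Slater determinants. One
determinant can be propagated in polynomial time, so the usefulness of such
a method is decided by the number of realisations it needs. This number
depends on the noise, and many different noises give the same mean. Here we
find the best one and prove that it is the best.

Exact stochastic mean-field equations were obtained for bosons by Carusotto,
Castin and Dalibard~\cite{CCD} and for fermions by Juillet, Chomaz and
coworkers~\cite{JC}. The norm of their realisations grows exponentially.
Tessieri, Wilkie and \c{C}etinba\c{s}~\cite{TWC} proposed equations in which
every orbital keeps unit norm, but gave no bound on the lifetime of the
solutions. Later work reduced the fluctuations within particular families of
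equations. The tools include adaptive rescaling of the noise~\cite{Lac},
paired states~\cite{MC}, drift, diffusion and Fermi gauges~\cite{CD,Zhang},
and numerical factorisation of the diffusion matrix~\cite{Rousse}. In quantum
information the least cost of a decomposition is called the
extent~\cite{Bravyi,DK}. Optimal fermionic decompositions are known for
individual gates and for products of four-mode states~\cite{ROK,RS,DBS}.
Applied step by step to a Hamiltonian evolution, such decompositions give
upper bounds on the cost (see also~\cite{Oh}). To our knowledge, neither the
optimal noise for a general interaction nor a matching lower bound has been
given.

We state the method and the results first. Section~\ref{dec} solves the
decomposition problem for the interaction and proves the inequality behind
the general lower bounds. The noise is constructed in section~\ref{der}, exactness is
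shown in section~\ref{exact}, and optimality in section~\ref{opt}.
Section~\ref{app} contains applications and section~\ref{ext} extensions.

Set $\hbar=1$ and take $N\geq2$ fermions in $K\geq N+2$ spin-orbitals, with
\begin{equation}
\Ham=\sum_{j=1}^{N}h(j)+\sum_{j<k}V(j,k),\qquad
V(j,k)=\sum_{s}\omega_{s}O_{s}(j)O_{s}(k).
\label{HAM}
\end{equation}
Every pair interaction has such an expansion with $\omega_s$ real and $O_s$
Hermitian~\cite{JC,TWC}. For a one-body operator $A$ we write
$\hat A=\sum_jA(j)$. Its Hilbert-Schmidt, trace and operator norms are
$\|A\|$, $\|A\|_1$ and $\|A\|_{\rm op}$. A {\em determinant} is any multiple
$S=w\Phi$ of a unit vector $\Phi=\phi_1\wedge\dots\wedge\phi_N$ with
orthonormal orbitals. The projector on these orbitals is $P$, and $Q=1-P$.
Define
\begin{align*}
B(A,A')&=\sum_s\omega_s\left[\tr(AO_s)\tr(A'O_s)-\tr(AO_sA'O_s)\right],\\
h_P&=h+\sum_s\omega_s\left[\tr(PO_s)O_s-O_sPO_s\right],\qquad
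e_P=\tfrac12B(P,P).
\end{align*}
Thus $h_P$ is the Fock operator.

Let $\Psi(0)$ be a normalised determinant with projector $P_0$, and let
$\Psi(t)=e^{-i\Ham t}\Psi(0)$. Suppose that a random determinant has mean
$M[S]=\Psi(T)$. The average of $L$ independent realisations then has mean
square error $(M[\|S\|^2]-1)/L$. The least possible cost is therefore
\begin{equation}
C(T)=\inf\left\{M[\|S\|^2]\;:\;M[S]=\Psi(T)\right\}.
\label{cost}
\end{equation}
We call a process of determinants $S_t$ {\em sequential} if
$M[S_0]=\Psi(0)$ and each realisation is propagated exactly on average:
\begin{equation}
M[S_{t'}\,|\,\mbox{history up to }t]=e^{-i\Ham(t'-t)}S_t,
\qquad 0\leq t\leq t'\leq T.
\label{seq}
\end{equation}
This allows diffusions, jumps, reweighting, and gauges which depend on the
whole history and on $T$. The infimum~(\ref{cost}) over sequential processes
is denoted by $C_{\rm seq}(T)\geq C(T)$.

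The quantity which governs both costs is
\begin{equation}
\gamma(P)=\min\left\{\|D\|_1\;:\;
D_{aj,bk}-D_{bj,ak}=-i\langle ab|V|jk\rangle+i\langle ba|V|jk\rangle\right\}.
\label{gamma}
\end{equation}
Here $j,k$ label occupied orbitals, $a,b$ label empty ones, and $D$ is a
complex symmetric matrix in the composite indices $aj$ and $bk$. This is a
semidefinite program of polynomial size. It minimises over all Fierz
rearrangements of the interaction at the given determinant. For comparison,
the squared norm in the scheme of Ref.~\cite{JC} grows at the rate
\begin{equation}
\sigma(P)=\sum_s|\omega_s|\,\|QO_sP\|^2\;\geq\;\gamma(P).
\label{sigma}
\end{equation}

Our It\^o equations for the orbitals and the weight are
\begin{equation}
\begin{split}
d\phi_j&=\Big(-ih_P-\sum_rf_rX_r-\frac12\sum_rX_r^\dag X_r\Big)\phi_j\,dt
+\sum_rX_r\phi_j\,dW_r,\\
dw&=w\Big(ie_P+\frac12\sum_r\|X_r\|^2\Big)dt+w\sum_rf_r\,dW_r,
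\qquad w(0)=1.
\end{split}
\label{SDE}
\end{equation}
The $W_r$ are independent real Wiener processes. The operators
$X_r(P)=QX_rP$ are built from~(\ref{gamma}) and satisfy
$\sum_r\|X_r\|^2\leq\gamma(P)+\epsilon$, for any chosen $\epsilon>0$. The
$f_r(t,P)$ are arbitrary smooth complex functions. We prove four statements.

\medskip\noindent
{\bf (I)} {\em Equations~(\ref{SDE}) have a unique solution for all time.
The orbitals remain orthonormal in each realisation, and $S_t=w\Phi$ is
sequential. In particular $M[S_t]=\Psi(t)$.}

\medskip\noindent
{\bf (II)} {\em No decomposition of any kind has a smaller initial growth:}
\begin{equation}
C(t)=1+\gamma(P_0)\,t+O(t^2),\qquad t\downarrow0.
\label{short}
\end{equation}

The remainder in~(\ref{short}) depends on the size of the system. To control
the exponent of a large system, put
$J=\|\sum_s|\omega_s|O_s^2\|_{\rm op}$, which we assume nonzero. Let $G>0$ be
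such that $|B(A,A')|\leq G\|A\|\|A'\|$ for all $A,A'$, and set
\begin{equation}
\theta=\left[\frac{6J}{G}\left(e^{12GT}-1\right)\right]^{1/2}.
\label{theta}
\end{equation}
Let $\bar P_t$ solve the deterministic Hartree-Fock equation
$i\partial_t\bar P_t=[h_{\bar P_t},\bar P_t]$ with $\bar P_0=P_0$. Write
$\gamma_t=\gamma(\bar P_t)$ and $\sigma_t=\sigma(\bar P_t)$.

\medskip\noindent
{\bf (III)} {\em For all $T$ one has
$T\min_P\gamma\leq\ln C_{\rm seq}(T)\leq T\max_P\gamma$. If $\theta\leq1/2$
then, for every $N$, $K$ and $h$,
\begin{equation}
\int_0^T(\gamma_t-2\theta\sigma_t)\,dt\;\leq\;\ln C_{\rm seq}(T)\;\leq\;
\int_0^T(\gamma_t+3\theta\sigma_t)\,dt.
\label{main}
\end{equation}
For an explicit choice of the $f_r$, almost every realisation of~(\ref{SDE})
has $\ln|w(T)|^2$ at most equal to the right hand side plus $2\epsilon T$.}

\medskip
For lattice interactions with summable tails, $J$ and $G$ are bounded
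independently of the volume. The parameter $\theta$ is then small for weak
coupling or short times, whatever the hopping. It is also small at any fixed
time for a mean-field interaction of sufficiently long range. For closed
shells we can remove the restriction to sequential processes.

\medskip\noindent
{\bf (IV)} {\em Consider spin-$1/2$ fermions on a finite lattice with hopping
$h_{xy}$ and a real positive semidefinite density-density interaction
$v_{xy}$. Let ${\cal E}=\max_x\sum_y(|h_{xy}|+|v_{xy}|)$, and let $\Psi(0)$
consist of doubly occupied real orbitals. There are universal constants
$c_0,c_1>0$ such that, for ${\cal E}T\leq c_0$,}
\begin{equation}
\left|\ln C(T)-\gamma(P_0)\,T\right|\leq c_1K({\cal E}T)^{4/3}.
\label{closed}
\end{equation}

The equally weighted form sought in Ref.~\cite{TWC} follows from (III). If
$|w|\leq\beta$, then $w$ is the midpoint of two complex numbers of modulus
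$\beta$. Choose one of them by a fair coin and absorb its phase into
$\phi_1$. This gives $\Psi(T)=\beta M[\phi_1\wedge\dots\wedge\phi_N]$ with
orthonormal orbitals, and with a prefactor which is minimal in the sense
of~(\ref{main}). The prefactor must in general grow with $T$. We show in
section~\ref{opt} that the equations of Ref.~\cite{TWC}, where it is
constant, generically break down in finite time.

\section{Optimal single body decomposition of the interaction}
\label{dec}

Fix a normalised determinant $\Phi$. An operator $X=QXP$ will be called a
particle-hole operator. It satisfies $X^2=0$, $\hat X\Phi\perp\Phi$ and
$\|\hat X\Phi\|=\|X\|$, and any two such $\hat X$ commute. The vectors
$\hat A\Phi$, with $A$ arbitrary, form the space ${\cal T}_\Phi$ spanned by
$\Phi$ and its single excitations. Only the block $X=QAP$ of $A$ raises the
excitation level, so
\begin{equation}
\hat A^2\Phi-\hat X^2\Phi\in{\cal T}_\Phi.
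\label{tangent}
\end{equation}
With $A_s=QO_sP$, the Slater-Condon rules give
\begin{equation}
-i\Ham\Phi=-i(\hat h_P-e_P)\Phi+R,\qquad
R=-\frac i2\sum_s\omega_s\hat A_s^2\Phi.
\label{SC}
\end{equation}

For any doubly excited vector $R'$ define
\begin{equation}
\|R'\|_*=\min\Big\{\sum_r\|X_r\|^2\;:\;
R'=\frac12\sum_r\hat X_r^2\Phi,\quad X_r=QX_rP\Big\}.
\label{star}
\end{equation}
Put $D=\sum_rX_r\otimes X_r$, that is,
$D_{aj,bk}=\sum_r(X_r)_{aj}(X_r)_{bk}$. The amplitude of the excitation
$jk\to ab$ in $R'$ is $D_{aj,bk}-D_{bj,ak}$. The triangle inequality gives
$\sum_r\|X_r\|^2\geq\|D\|_1$. Equality can be reached, because every complex
symmetric matrix has a Takagi factorisation~\cite{HJ}
\begin{equation}
D=\sum_l\mu_l\,U_l\otimes U_l,\qquad\mu_l\geq0,
\label{takagi}
\end{equation}
with the $U_l$ an orthonormal basis. Hence $\|\cdot\|_*$ is a quotient of the
trace norm, so it is a norm, and $\gamma(P)=\|R\|_*$. The choice
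$X_s=\sqrt{-i\omega_s}\,A_s$ proves~(\ref{sigma}).

Call a doubly excited vector $Y$ {\em admissible} if
\begin{equation}
|\langle Y|\hat X^2\Phi\rangle|\leq\|X\|^2\quad\mbox{for all }X=QXP.
\label{adm}
\end{equation}
This is equivalent to $2|\langle Y|R'\rangle|\leq\|R'\|_*$ for all $R'$.
Duality of norms therefore gives
\begin{equation}
\|R'\|_*=\max\{2|\langle Y|R'\rangle|\;:\;Y\mbox{ admissible}\}.
\label{dual}
\end{equation}

Condition~(\ref{adm}) involves only determinants infinitesimally close to
$\Phi$. We now show that it controls all determinants. For admissible $Y$,
\begin{equation}
|\langle\Phi+Y|S\rangle|\leq\|S\|\quad\mbox{for every determinant }S.
\label{key}
\end{equation}
By Thouless' theorem~\cite{Ring}, each determinant not orthogonal to $\Phi$
is a multiple of some $e^{\hat X}\Phi$. These are dense among determinants, so
we may take $S=e^{\hat X}\Phi$. Write the singular value decomposition as
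$X=\sum_lx_lI_l$, with $I_l=|a_l\rangle\langle j_l|$ and
$x_1\geq x_2\geq\dots\geq0$. Since $\hat I_l^2=0$,
\begin{displaymath}
\|S\|^2=\prod_l(1+x_l^2)\geq1+p_1+p_2,\qquad
p_1=\sum_lx_l^2,\quad p_2=\sum_{l<m}x_l^2x_m^2.
\end{displaymath}
On the other hand $\langle\Phi+Y|S\rangle=1+q(x)$, where
\begin{displaymath}
q(z)=\sum_{l<m}\langle Y|\hat I_l\hat I_m\Phi\rangle\,z_lz_m.
\end{displaymath}
By~(\ref{adm}), $|q(z)|\leq\frac12\sum_l|z_l|^2$ for all complex $z$. In
particular $2|q(x)|\leq p_1$, and it remains to show that $|q(x)|^2\leq p_2$.

If $x_1^2\leq p_1/2$, then $\sum_lx_l^4\leq p_1^2/2$. Hence
$p_2\geq p_1^2/4\geq|q(x)|^2$. Otherwise $y=(p_1-x_1^2)^{1/2}<x_1$, and we may
assume $y>0$, since $y=0$ gives $q(x)=0$. The exclusion principle makes $q$
affine in its first argument, $q(z_1,x_2,x_3,\dots)=z_1q_1+q_0$. Taking
$|z_1|=y$ with a suitable phase gives $y|q_1|+|q_0|\leq y^2$. Therefore
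\begin{displaymath}
|q(x)|\leq\frac{x_1}{y}\left(y|q_1|+|q_0|\right)\leq x_1y\leq\sqrt{p_2},
\end{displaymath}
which completes the proof of~(\ref{key}).

To use this, define the norm
$\|\chi\|_\pi=\inf\{\sum_m\|S_m\|:\chi=\sum_mS_m\}$, where the $S_m$ are
determinants. It equals $\|\chi\|$ when $\chi$ is a determinant. As usual for
an extent~\cite{Bravyi}, $C(T)=\|\Psi(T)\|_\pi^2$. One inequality is
Jensen's, and the other follows by sampling the terms with probabilities
proportional to $\|S_m\|$. Equation~(\ref{key}) gives
$\|\chi\|_\pi\geq|\langle\Phi+Y|\chi\rangle|$. Optimising $Y$ and its phase
with~(\ref{dual}), we find for every vector $\chi$, with doubly excited part
$\chi_2$,
\begin{equation}
\|\chi\|_\pi\geq|\langle\Phi|\chi\rangle|+\tfrac12\|\chi_2\|_*.
\label{lower}
\end{equation}

\section{Derivation of the noise operators}
\label{der}

The minimiser in~(\ref{gamma}) need not be unique, and its Takagi vectors
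need not be continuous in $P$. A small regularisation removes both
difficulties. Let $\epsilon_0=\epsilon/[N(K-N)]$. Subject to the constraint
in~(\ref{gamma}), minimise
\begin{equation}
\tr(DD^\dag+\epsilon_0^2)^{1/2}=\sum_l(\mu_l^2+\epsilon_0^2)^{1/2}.
\label{reg}
\end{equation}
The minimum exists and is at most $\gamma(P)+\epsilon$.

Regard the particle-hole operators as a real Hilbert space, and let
$({\sf D}Z)_{aj}=\sum_{bk}D_{aj,bk}Z_{bk}^*$. The real-linear map ${\sf D}$
is symmetric. By~(\ref{takagi}) its eigenvectors are $U_l$ and $iU_l$, with
eigenvalues $\mu_l$ and $-\mu_l$. Thus~(\ref{reg}) equals
$\frac12\tr F({\sf D})$ with $F(x)=(x^2+\epsilon_0^2)^{1/2}$. The second
derivative of $\tr F$ in a symmetric direction ${\sf D}'$ is a sum of the
squared matrix elements of ${\sf D}'$, weighted by divided differences of
$F'$~\cite{Bhatia}. It is positive because $F''>0$, so the minimiser is
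unique. In a locally smooth frame of orbitals the constraint set is a fixed
subspace translated by a smooth function of $P$. The implicit function
theorem then shows that the minimiser $D(P)$ is smooth.

Let $E_r$, $r=1,\dots,2K^2$, be a fixed real-orthonormal basis of the complex
$K\times K$ matrices, and define
\begin{equation}
X_r(P)=\left[\frac{F({\sf D})+{\sf D}}{2}\right]^{1/2}(QE_rP).
\label{noise}
\end{equation}
These operators are smooth in $P$, since $F(x)+x>0$. The $QE_rP$ are the
orthogonal projections of an orthonormal basis. In any sum over $r$ which is
real-bilinear in them, they may therefore be replaced by the basis
$U_l,iU_l$. The bracket in~(\ref{noise}) has eigenvalues
$[F(\mu_l)\pm\mu_l]/2$ on this basis. It follows that
$\sum_rX_r\otimes X_r=D$ and $\sum_r\|X_r\|^2=\sum_lF(\mu_l)$. Hence
\begin{equation}
\frac12\sum_r\hat X_r^2\Phi=R,\qquad
\sum_r\|X_r\|^2\leq\gamma(P)+\epsilon.
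\label{props}
\end{equation}

\section{Exactness and conservation of orthonormality}
\label{exact}

For linearly independent orbitals let $P$ be the projector on their span.
The coefficients of~(\ref{SDE}) are then smooth, so there is a unique local
solution. Since $\langle\phi_j|X_r\phi_k\rangle=0$ and $h_P$ is Hermitian,
It\^o's rule gives
\begin{displaymath}
d\langle\phi_j|\phi_k\rangle=\sum_r\left(
-\langle\phi_j|X_r^\dag X_r\phi_k\rangle
+\langle X_r\phi_j|X_r\phi_k\rangle\right)dt=0.
\end{displaymath}
The orbitals thus stay on the compact set of orthonormal frames, and the
solution is global. The weight obeys a linear equation whose coefficients are
bounded on finite time intervals, so all its moments are finite.

Because $X_r^2=0$, the It\^o cross terms between different orbitals add up to
$\sum_{j<k}X_r(j)X_r(k)=\frac12\hat X_r^2$. The operator
$\sum_j(X_r^\dag X_r)(j)$ multiplies $\Phi$ by $\|X_r\|^2$. Therefore
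\begin{displaymath}
d\Phi=\Big[-i\hat h_P+\sum_r\Big(\frac12\hat X_r^2-f_r\hat X_r
-\frac12\|X_r\|^2\Big)\Big]\Phi\,dt+\sum_r\hat X_r\Phi\,dW_r.
\end{displaymath}
In $d(w\Phi)$ the product $dw\,d\Phi$ cancels the terms $f_r\hat X_r$, and
the drift of $w$ cancels the terms $\|X_r\|^2$. Using~(\ref{SC})
and~(\ref{props}),
\begin{equation}
dS=-i\Ham S\,dt+\sum_r(\hat X_r+f_r)S\,dW_r.
\label{dS}
\end{equation}
So $e^{i\Ham t}S_t$ is a square integrable martingale, which
is~(\ref{seq}). This proves (I).

\section{Minimality of the statistical error}
\label{opt}

We begin with (II). Take $\Phi=\Psi(0)$. By~(\ref{SC}), the overlap
$\langle\Phi|\Psi(t)\rangle$ has modulus $1+O(t^2)$, and the doubly excited
part of $\Psi(t)$ is $tR+O(t^2)$. Then~(\ref{lower}) gives
$C(t)\geq1+\gamma t-O(t^2)$. Conversely, let the $X_r$ attain~(\ref{star})
for $R$, let $\xi_r$ be independent random signs, and put
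\begin{displaymath}
S=e^{-it(\hat h_P-e_P)}\exp\Big(\sqrt t\sum_r\xi_r\hat X_r\Big)\Phi.
\end{displaymath}
Odd powers of $\sqrt t$ average to zero. Thus $M[S]=\Psi(t)+O(t^2)$ and
$M[\|S\|^2]=1+\gamma t+O(t^2)$. All norms on a finite dimensional space are
equivalent, so $\|\Psi(t)\|_\pi\leq1+\gamma t/2+O(t^2)$. This
proves~(\ref{short}).

At finite times a scheme might try to gain by steering its realisations
towards determinants with smaller $\gamma$. To bound this gain we estimate
the variation of $\gamma$, and we introduce a norm which charges for
excursions from the Hartree-Fock path. Counting excitations in this way is
familiar from work on mean-field limits~\cite{BPS}.

Write $\bar P=\bar P_t$ and $\bar Q=1-\bar P$. For any $P$ let
$n=\tr(P\bar Q)=\frac12\|P-\bar P\|^2$. If $\vartheta_l\in[0,\pi/2]$ are the
principal angles between the two occupied spaces, then
$n=\sum_l\sin^2\vartheta_l$. Rotating each principal plane gives a unitary
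$U$ with $P=U\bar PU^\dag$ and
$\|U-1\|^2=4\sum_l(1-\cos\vartheta_l)\leq4n$. By unitary covariance,
$\gamma(P)$ is obtained from $\gamma(\bar P)$ on replacing
$A_s=\bar QO_s\bar P$ by $A_s'=\bar QU^\dag O_sU\bar P$. Now
\begin{gather*}
\sum_s|\omega_s|\,\|A_s'-A_s\|^2\leq\sum_s|\omega_s|\,\|[O_s,U-1]\|^2
\leq4J\|U-1\|^2\leq16Jn,\\
\|A_s'\otimes A_s'-A_s\otimes A_s\|_1\leq
2\|A_s\|\,\|A_s'-A_s\|+\|A_s'-A_s\|^2.
\end{gather*}
The triangle inequality for $\|\cdot\|_*$ and the Cauchy-Schwarz inequality
give, for $0<\theta\leq1$,
\begin{equation}
|\gamma(P)-\gamma_t|\leq8\sqrt{\sigma_tJn}+16Jn
\leq\theta\sigma_t+\frac{32J}{\theta}\,n.
\label{lip}
\end{equation}

Next let $\alpha(t)$ be smooth with $|\alpha|\leq1/2$ and $\alpha(T)=0$.
Define
\begin{displaymath}
g_t=(1+\alpha\bar Q)^{1/2},\qquad\|\chi\|_t=\|g_t^{\otimes N}\chi\|.
\end{displaymath}
Then $\|\Psi(0)\|_0=1$, and $\|\cdot\|_T$ is the ordinary norm. The map
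$g^{\otimes N}$ takes determinants to determinants, and conjugation by it
replaces a one-body operator $A$ by $gAg^{-1}$.

For a nonzero determinant $S$ with projector $P$, let $\kappa(t,P)$ be the
derivative of $\ln\|e^{-i\Ham\delta}S\|_{t+\delta}^2$ at $\delta=0$. Let
$\phi$ be the $K\times N$ matrix of its orbitals, and put
\begin{displaymath}
\rho=\phi\,(\phi^\dag g^2\phi)^{-1}\phi^\dag g^2.
\end{displaymath}
By L\"owdin's rules~\cite{Low}, the normalised expectation of $\hat A$ in the
new scalar product is $\tr(\rho A)$. That of the interaction is
$\frac12B(\rho,\rho)$. Using
$\partial_tg^2=-i[h_{\bar P},g^2]+\dot\alpha\bar Q$, we obtain
\begin{displaymath}
\kappa={\rm Im}\left[B(\rho,\rho)-2B(\bar P,\rho)\right]
+\dot\alpha\sum_l\frac{\sin^2\vartheta_l}{1+\alpha\sin^2\vartheta_l}.
\end{displaymath}
The last sum is at least $2n/3$. The form $B$ is symmetric, and real on
Hermitian arguments, so the first term equals
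${\rm Im}\,B(\rho-\bar P,\rho-\bar P)$. Here $\rho-\bar P$ is the sum of the
Hermitian operator $P-\bar P$, of norm $\sqrt{2n}$, and of
\begin{displaymath}
\rho-P=\alpha\,\phi\,(\phi^\dag g^2\phi)^{-1}\phi^\dag\bar QQ,\qquad
\|\rho-P\|\leq2|\alpha|\sqrt n.
\end{displaymath}
The first term of $\kappa$ therefore has modulus at most
$G(4\sqrt2\,|\alpha|+4\alpha^2)n\leq8G|\alpha|n$. Now set
\begin{displaymath}
u(t)=\frac{6J}{G\theta}\left(e^{12G(T-t)}-1\right),\qquad
-\dot u=12Gu+\frac{72J}{\theta}.
\end{displaymath}
By~(\ref{theta}), $0\leq u\leq\theta$. For $\theta\leq1/2$ the estimates
above give
\begin{equation}
\kappa\leq-\frac{48J}{\theta}\,n\quad\mbox{if }\alpha=u,\qquad\qquad
\kappa\geq\frac{48J}{\theta}\,n\quad\mbox{if }\alpha=-u.
\label{kappa}
\end{equation}

For the upper bound take $\alpha=u$, and in~(\ref{SDE}) choose
\begin{equation}
f_r=-\tr(\rho X_r).
\label{gauge}
\end{equation}
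This is an analogue of the force bias of auxiliary-field Monte
Carlo~\cite{ZK}. It makes $(\hat X_r+f_r)S$ orthogonal to $S$ in the new
scalar product. Only the particle-hole block of $gX_rg^{-1}$, relative to
$g^{\otimes N}S$, then contributes to its length:
\begin{displaymath}
\|(\hat X_r+f_r)S\|_t^2\leq\|gX_rg^{-1}\|^2\|S\|_t^2
\leq(1+u)\|X_r\|^2\|S\|_t^2.
\end{displaymath}
By the same orthogonality, It\^o's rule applied to~(\ref{dS}) produces no
$dW_r$ term in $d\|S_t\|_t^2$. Using~(\ref{props}), (\ref{lip})
and~(\ref{kappa}), almost every realisation obeys
\begin{displaymath}
\frac{d}{dt}\ln\|S_t\|_t^2\leq\kappa+(1+u)[\gamma(P)+\epsilon]
\leq(1+\theta)(\gamma_t+\theta\sigma_t+\epsilon)
\leq\gamma_t+3\theta\sigma_t+2\epsilon.
\end{displaymath}
Integration gives the bound on $|w(T)|$ stated in (III). Letting
$\epsilon\to0$ gives the upper bound in~(\ref{main}).

For the lower bound take $\alpha=-u$. For any nonzero determinant $S$,
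\begin{displaymath}
\chi=\frac{g_{t+\delta}^{\otimes N}e^{-i\Ham\delta}S}{\|S\|_t}
=\Phi'+\delta\chi'+O(\delta^2).
\end{displaymath}
The remainder is uniform in $t$ and $S$ by compactness. Here $\Phi'$ is a
normalised determinant and $2\,{\rm Re}\langle\Phi'|\chi'\rangle=\kappa$. The
vector $\chi'$ results from one- and two-body operators acting on $\Phi'$, so
it lies in ${\cal T}_{\Phi'}$ apart from its doubly excited part $\chi_2'$.

Let the operators $X_r'$ attain $\|\chi_2'\|_*$. Apply the inverse of
$g_t^{\otimes N}$, which maps ${\cal T}_{\Phi'}$ onto ${\cal T}_\Phi$, where
$\Phi=S/\|S\|$. By~(\ref{tangent}), the operators $Qg^{-1}X_r'gP$ decompose
$R$ as in~(\ref{star}). Hence
\begin{displaymath}
\gamma(P)\leq\sum_r\|g^{-1}X_r'g\|^2\leq\frac{\|\chi_2'\|_*}{1-u}.
\end{displaymath}
Equations~(\ref{lower}), (\ref{lip}) and~(\ref{kappa}) now yield
\begin{displaymath}
\|\chi\|_\pi^2\geq1+\delta[\kappa+(1-u)\gamma(P)]-O(\delta^2)
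\geq1+\delta(\gamma_t-2\theta\sigma_t)-O(\delta^2).
\end{displaymath}
For an arbitrary sequential process, (\ref{seq}) and Jensen's inequality for
$\|\cdot\|_\pi^2$ then give
\begin{displaymath}
M\left[\|S_{t+\delta}\|_{t+\delta}^2\right]\geq
\left[1+\delta(\gamma_t-2\theta\sigma_t)-O(\delta^2)\right]
M\left[\|S_t\|_t^2\right].
\end{displaymath}
Also $M[\|S_0\|_0^2]\geq1$. Iterating and letting $\delta\to0$ proves the
lower bound in~(\ref{main}). The size dependent remainder disappears in this
limit. The same two arguments with $\alpha=0$, for which $\kappa=0$, give the
bounds by $\min\gamma$ and $\max\gamma$. This completes the proof of (III).

We can now settle the status of a constant prefactor. Suppose that the
equations of Ref.~\cite{TWC} have a solution on $[0,T]$ with probability one.
Their orbitals have unit norm, so by Hadamard's inequality
$S_t=\beta\,\phi_1\wedge\dots\wedge\phi_N$ has norm at most $\beta$. The
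It\^o calculation of that paper shows that $e^{i\Ham t}S_t$ is a local
martingale. Being bounded, it is a martingale, and (III) forces
\begin{equation}
T\min_P\gamma(P)\leq2\ln\beta.
\label{life}
\end{equation}
The minimum is positive for almost every $V$ when $(N-1)(K-N-1)>4$. Indeed,
at fixed $P$ the equation $R=0$ imposes $2\binom N2\binom{K-N}2$ independent
real linear conditions on $V$. This exceeds the real dimension $2N(K-N)$ of
the manifold of projectors. So the interactions for which $R$ vanishes
somewhere have measure zero. For all others $\min\gamma>0$ by compactness,
and the equations of Ref.~\cite{TWC} fail with positive probability on any
interval which violates~(\ref{life}).

\section{Application to closed shells, He and the electron gas}
\label{app}

For closed shells the program~(\ref{gamma}) can be solved exactly. Assume
that $\omega_s\geq0$ and that the $O_s$ are real, symmetric and spin
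independent. This holds for the Coulomb interaction in any real basis. Let
$\Phi$ consist of doubly occupied real orbitals. With $j$ and $a$ now
labelling occupied and empty real spatial orbitals, define pair operators of
the type introduced by Yang~\cite{Yang}:
\begin{equation}
\eta_{\rm p}=\sum_ac_{a\downarrow}c_{a\uparrow},\qquad
\eta_{\rm h}=\sum_jc_{j\uparrow}^\dag c_{j\downarrow}^\dag,\qquad
Y_0=\eta_{\rm p}^\dag\eta_{\rm h}^\dag\Phi.
\label{eta}
\end{equation}
If $X_{aj}$ denotes a $2\times2$ spin block of $X$, then
$\langle Y_0|\hat X^2\Phi\rangle=2\sum_{aj}\det X_{aj}$. Since
$2|\det X_{aj}|\leq\|X_{aj}\|^2$, the vector $Y_0$ is admissible. The blocks
of $A_s$ are real multiples of the identity, so
\begin{equation}
\langle Y_0|\Ham\Phi\rangle=\tfrac12\sigma(P).
\label{Y0}
\end{equation}
Together with~(\ref{sigma}) and~(\ref{dual}) this gives
\begin{equation}
\gamma(P)=\sigma(P)=2\sum_{a,j}\langle aj|V|ja\rangle.
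\label{exch}
\end{equation}
The unavoidable rate is twice the sum of the occupied-virtual exchange
integrals. At such a state, decoupling in the density channel is optimal.

For the lattice models of (IV), diagonalise $v$ and let $O_s$ be
multiplication by its $s$th eigenvector. Then $J=\max_xv_{xx}$. The direct
and exchange parts of $B$ are bounded by $2\|v\|_{\rm op}$ and
$\max|v_{xy}|$, so we may take $G=3\max_x\sum_y|v_{xy}|$. If $v_{xy}$ has
range $\ell$ and size $\ell^{-3}$ in three dimensions, then
$\theta=O(\ell^{-3/2})$ at every fixed $T$.

For the Hubbard model with repulsion $U_0$ and site occupation $\nu_x$ per
spin, (\ref{exch}) becomes
\begin{equation}
\gamma=2U_0\sum_x\nu_x(1-\nu_x).
\label{hub}
\end{equation}
The optimal decomposition of a controlled phase gate of angle $\varphi$ costs
$1+|\sin(\varphi/2)|$~\cite{ROK}. Used gate by gate it gives the rate $U_0/2$
per site. At uniform filling, (\ref{hub}) is smaller by the factor
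$4\nu(1-\nu)$. Statement (IV), proved in Appendix A, shows that no
decomposition into determinants improves on~(\ref{hub}) to leading order in
$T$, however large the lattice.

For Helium in the configuration $1s^2$, Eq.~(\ref{exch}) reads
\begin{displaymath}
\gamma=2\int\frac{d^3q}{(2\pi)^3}\,\frac{4\pi}{q^2}
\sum_a|\langle a|e^{i{\bf q}\cdot{\bf r}}|1s\rangle|^2.
\end{displaymath}
As the basis is enlarged to a complete one, the sum increases to
$1-|\langle1s|e^{i{\bf q}\cdot{\bf r}}|1s\rangle|^2$, which tends to one at
large $q$. So $\gamma\to\infty$. By (II), no choice of noise gives
determinants a finite initial error rate in the complete basis limit.

Away from closed shells the gain from~(\ref{gamma}) can be arbitrarily large.
Take spin polarised electrons in a periodic cube of volume $\Omega$, with
plane waves of momentum up to $\Lambda$. Let $\Phi$ be the Fermi sea of
radius $k_F\leq\Lambda/2$. Then
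$\langle ab|V|jk\rangle=\delta_{a+b,j+k}\,v(a-j)/\Omega$, where
$v(q)=4\pi/|q|^2$ and $v(0)=0$.

The density channel corresponds to $D_{aj,bk}=-i\langle ab|V|jk\rangle$. This
matrix splits into constant blocks labelled by $q=a-j=k-b$. They have size at
most $N\times N$, with equality for $2k_F<|q|\leq\Lambda-k_F$. Hence
$\|D\|_1\sim2N\Lambda/\pi$ as $\Lambda\to\infty$, and no factorisation of
this $D$ has a smaller rate.

Ref.~\cite{JC} instead diagonalises the antisymmetrised interaction. This is
the Hermitian matrix with elements
${\cal V}_{aj,bk}=\delta_{a-j,b-k}[v(a-j)-v(j-k)]/2\Omega$, the indices
running over all orbitals. The resulting rate is the sum of
$|{\cal V}|_{aj,aj}$ over particle-hole pairs. Any two diagonal elements of
$|{\cal V}|$ add up to at least twice the modulus of the element of
${\cal V}$ which joins them. Fixing two occupied momenta $j\neq k$, the rate
is therefore at least $\sum_q|v(q)-v(j-k)|/\Omega$, summed over
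$2k_F<|q|\leq\Lambda-k_F$. This grows as $\Lambda^3$.

The constraint in~(\ref{gamma}) is, however, also satisfied by
\begin{displaymath}
D_{aj,bk}=-\frac{i}{\Omega}\,\delta_{a+b,j+k}
\left[v(a-j)-\frac{v(a)+v(b)}2\right].
\end{displaymath}
Each block is now the sum of two matrices of rank one. Its trace norm is at
most $(N/\Omega)\max_j|v(q)-v(q+j)|$, the maximum being over occupied $j$
with $q+j$ empty. This maximum is at most $v(q)+4\pi/k_F^2$ for
$|q|\leq2k_F$, and is $O(k_F/|q|^3)$ for larger $|q|$. Summing over
$0<|q|\leq2\Lambda$ gives
\begin{equation}
\gamma\leq{\rm const}\times Nk_F\ln(\Lambda/k_F).
\end{equation}
At the Fermi sea the optimal noise thus replaces a power of the cutoff by a
logarithm.

\section{Extension to bosons and paired states}
\label{ext}

Statement (II) also holds for two other families of states. In both we
measure a noise operator by $\|\hat X\Phi\|$ in~(\ref{star})
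and~(\ref{adm}). The proof in section~\ref{opt} is unchanged
once~(\ref{key}) has been checked.

For $N\geq2$ bosons use multiples of Hartree states $\Phi=\phi^{\otimes N}$.
Here $X=|x\rangle\langle\phi|$ with $x\perp\phi$, so that
$S=e^{\hat X}\Phi=(\phi+x)^{\otimes N}$ and $\|\hat X\Phi\|^2=N\|x\|^2$.
Bernoulli's inequality gives
\begin{displaymath}
|\langle\Phi+Y|S\rangle|\leq1+\tfrac N2\|x\|^2\leq(1+\|x\|^2)^{N/2}=\|S\|.
\end{displaymath}
There is no Fierz freedom, since the constraint fixes
$\sum_rx_r\otimes x_r=-i(Q\otimes Q)V(\phi\otimes\phi)$. The least initial
rate over all decompositions is $N$ times the trace norm of this symmetric
tensor.

For fermions we may enlarge the family to all quasiparticle vacua, as in
Refs.~\cite{MC,Zhang}. Then $C$ is the Gaussian extent~\cite{DK,ROK}. Now
$\hat X$ is any operator which creates two quasiparticles, and $Y$ is a
four-quasiparticle vector. The canonical form of an antisymmetric matrix
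gives $\hat X=\sum_lx_lb_{2l-1}^\dag b_{2l}^\dag$. These pair operators
commute and square to zero, so the proof of~(\ref{key}) applies word for
word. Vacua of the opposite parity have zero overlap with $\Phi+Y$. The
initial slope of the Gaussian extent is therefore exactly the
minimum~(\ref{star}) for $R$ over the enlarged set of operators. Call it
$\gamma_{\rm pair}$.

This slope stays finite for Helium. Write
$R=\sum_{j<k}\hat X_{jk}\hat X_{jk}'\Phi$, where $\hat X_{jk}'$ removes the
pair $jk$ and $\hat X_{jk}$ creates $-i(Q\otimes Q)V(\phi_j\wedge\phi_k)$.
Use $4\hat X\hat X'=(\hat X+\hat X')^2+(i\hat X-i\hat X')^2$, after rescaling
the two factors to equal norm. The result is
\begin{equation}
\gamma_{\rm pair}\leq2\sum_{j<k}\|V(\phi_j\wedge\phi_k)\|.
\end{equation}
For two electrons in the $1s$ orbital of He$^+$ one has
$\langle r_{12}^{-2}\rangle=8/3$ in atomic units. Hence
$\gamma_{\rm pair}\leq2\sqrt{8/3}$ in every basis containing that orbital,
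while $\gamma$ diverges. This concerns the initial slope only. We have not
shown that pairing removes the divergence at finite times.

\section{Summary}

We have constructed exact stochastic Hartree-Fock equations which exist for
all time and keep the orbitals orthonormal. Their error grows at the rate
$\gamma$ of Eq.~(\ref{gamma}), up to an arbitrarily small amount. This rate
is initially optimal among all decompositions into determinants. Its integral
along the Hartree-Fock path gives the optimal exponent of all sequential
schemes, with the size independent error factor $\theta$. For closed-shell
lattice systems the short-time exponent per site is optimal without any
restriction on the scheme.

The exponent is in general extensive, so the results give the exact size of
the exponential cost in these regimes and do not remove it. The lower bounds
concern unbiased sampling of the wavefunction by independent determinants.
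They do not restrict constrained methods~\cite{ZK}, interacting walkers, or
direct estimates of local observables~\cite{ZMT}. All results here are
analytical, and we have not tested the equations numerically.

\section{Appendix A}

Here we prove (IV). All implied constants are universal. Put $\Phi=\Psi(0)$,
and recall that $\gamma_0=\sigma_0$ by~(\ref{exch}).

For the upper bound take $G=3{\cal E}$ and note that $J\leq{\cal E}$. For
small ${\cal E}T$ we then have $\theta=O(\sqrt{{\cal E}T})\leq1/2$, and
$\sigma_t\leq JN\leq{\cal E}K$. Since $\|h_P\|_{\rm op}=O({\cal E})$, the
Hartree-Fock equation gives $\|\bar P_t-P_0\|^2=O(K{\cal E}^2t^2)$. The first
inequality in~(\ref{lip}) then gives $|\gamma_t-\gamma_0|=O(K{\cal E}^2t)$.
By~(\ref{main}), $\ln C(T)\leq\gamma_0T+O(K({\cal E}T)^{3/2})$.

For the lower bound we construct an operator which lengthens $\Psi(T)$ but
lengthens no determinant. We work in Fock space. Let $b_\mu$ be the $K$
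quasiparticle annihilators of $\Phi$, equal to $c_\mu$ for empty and to
$c_\mu^\dag$ for occupied spin-orbitals. Let
${\cal N}=\sum_\mu b_\mu^\dag b_\mu$. For $0<\lambda\leq1$ define
\begin{displaymath}
{\cal F}_t=\lambda_t^{\cal N}\,e^{z(\eta_{\rm p}+\eta_{\rm h})},\qquad
\lambda_t=\lambda e^{t/T-1},\qquad z^2=i(1-\lambda^4).
\end{displaymath}
The second exponent has the form $\frac12\sum Z_{\mu\nu}b_\mu b_\nu$. The
matrix $Z$ is antisymmetric, obeys $Z^\dag Z=|z|^2$, and is block diagonal
with respect to particles and holes. In vector notation,
\begin{equation}
{\cal F}_tb\,{\cal F}_t^{-1}=b/\lambda_t,\qquad
{\cal F}_tb^\dag{\cal F}_t^{-1}=\lambda_tb^\dag-Zb/\lambda_t.
\label{bog}
\end{equation}

We first show that $\|{\cal F}_TS\|\leq\|S\|$ for every $N$-particle
determinant. For antisymmetric $A$ let
$|A\rangle=\exp(\frac12\sum A_{\mu\nu}b_\mu^\dag b_\nu^\dag)\Phi$. This state
is characterised up to a factor by $(b-Ab^\dag)|A\rangle=0$. Onishi's
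formula~\cite{Ring} states that
$|\langle A'|A\rangle|^2=|\det(1+A'^\dag A)|$. By continuity we may take
$S=|A\rangle$, where $A$ couples only particles to holes and $1+ZA$ is
invertible.

By~(\ref{bog}), ${\cal F}_TS$ is a multiple of
$|\lambda^2A(1+ZA)^{-1}\rangle$. The factor is its overlap with $\Phi$,
namely $\langle Z^\dag|A\rangle$, whose squared modulus is $|\det(1+ZA)|$.
Using $|z|^2+\lambda^4=1$,
\begin{align*}
\|{\cal F}_TS\|^4&=\det\left[(1+ZA)^\dag(1+ZA)+\lambda^4A^\dag A\right]\\
&=\det\left[1+A^\dag A+ZA+A^\dag Z^\dag\right].
\end{align*}
The matrix in brackets is positive. Its part $1+A^\dag A$ is block diagonal
and the rest is block off-diagonal. By Fischer's inequality~\cite{HJ},
deleting the off-diagonal blocks of a positive matrix cannot decrease its
determinant. Hence $\|{\cal F}_TS\|^4\leq\det(1+A^\dag A)=\|S\|^4$. It
follows that
\begin{equation}
C(T)\geq\|{\cal F}_T\Psi(T)\|^2.
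\label{filter}
\end{equation}

Now let $\chi_t={\cal F}_t\Psi(t)$, so that $\chi_0=\Phi$. Denote normalised
expectations in $\chi_t$ by $\langle\cdot\rangle$, and put
$\tilde\Ham={\cal F}_t\Ham{\cal F}_t^{-1}$. Then
\begin{equation}
\frac d{dt}\ln\|\chi_t\|^2=\frac2T\langle{\cal N}\rangle
+2\,{\rm Im}\langle\tilde\Ham\rangle.
\label{grow}
\end{equation}
The vector $\Ham\Phi$ has $N$ particles and at most double excitations.
Hence, by~(\ref{Y0}),
\begin{displaymath}
\langle\Phi|\tilde\Ham\Phi\rangle
=\langle\Phi|\Ham\Phi\rangle+z^2\langle Y_0|\Ham\Phi\rangle,\qquad
2\,{\rm Im}\langle\Phi|\tilde\Ham\Phi\rangle=(1-\lambda^4)\gamma_0.
\end{displaymath}

It remains to compare $\langle\tilde\Ham\rangle$ with this vacuum value. Let
$m$ label the $2K$ site operators $c_{x\uparrow}$, $c_{x\downarrow}$ and
their adjoints. By~(\ref{bog}), conjugation by ${\cal F}_t$ turns each of
them into $d_m+d_m'^{\,\dag}$, where $d_m$ and $d_m'$ are linear combinations
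of the $b_\mu$. The two coefficient matrices have operator norm
$O(1/\lambda)$. Therefore
\begin{displaymath}
\|d_m\|_{\rm op},\ \|d_m'\|_{\rm op}=O(\lambda^{-1}),\qquad
\sum_m\langle d_m^\dag d_m+d_m'^{\,\dag}d_m'\rangle
=O(\lambda^{-2})\langle{\cal N}\rangle.
\end{displaymath}
By Wick's theorem each monomial of $\tilde\Ham$ equals its vacuum value plus
a bounded number of normally ordered terms. Each such term ends with some
$d_m$ or begins with some $d_m'^{\,\dag}$, where $m$ is one of the labels of
the monomial. Its expectation is thus at most
$O(\lambda^{-3})\langle d_m^\dag d_m+d_m'^{\,\dag}d_m'\rangle^{1/2}$ in
modulus. The moduli of the coefficients of all monomials containing a given
label add up to $O({\cal E})$. The Cauchy-Schwarz inequality in $m$ gives
\begin{displaymath}
|\langle\tilde\Ham\rangle-\langle\Phi|\tilde\Ham\Phi\rangle|
\leq c_2\,{\cal E}\lambda^{-4}\sqrt{K\langle{\cal N}\rangle}
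\end{displaymath}
with a universal $c_2$. Insert this in~(\ref{grow}) and minimise over
$\langle{\cal N}\rangle\geq0$:
\begin{displaymath}
\frac d{dt}\ln\|\chi_t\|^2\geq(1-\lambda^4)\gamma_0
-\tfrac12c_2^2\,K{\cal E}^2T\lambda^{-8}.
\end{displaymath}
Integrating, and using~(\ref{filter}) and $\gamma_0\leq{\cal E}K$, we obtain
\begin{displaymath}
\ln C(T)\geq\gamma_0T-K\left[\lambda^4{\cal E}T
+\tfrac12c_2^2\lambda^{-8}({\cal E}T)^2\right].
\end{displaymath}
The choice $\lambda^4=({\cal E}T)^{1/3}$ proves~(\ref{closed}).

\begin{thebibliography}{99}

\bibitem{CCD} I. Carusotto, Y. Castin and J. Dalibard, Phys. Rev. A {\bf 63},
023606 (2001).

\bibitem{JC} O. Juillet, Ph. Chomaz, D. Lacroix and F. Gulminelli,
arXiv:nucl-th/0104085; O. Juillet and Ph. Chomaz, Phys. Rev. Lett. {\bf 88},
142503 (2002).

\bibitem{TWC} L. Tessieri, J. Wilkie and M. \c{C}etinba\c{s},
arXiv:quant-ph/0406069.

\bibitem{Lac} D. Lacroix, arXiv:quant-ph/0411116.

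\bibitem{MC} A. Montina and Y. Castin, arXiv:cond-mat/0509144.

\bibitem{CD} J. F. Corney and P. D. Drummond, arXiv:cond-mat/0411712.

\bibitem{Zhang} Z. Zhang, arXiv:2607.20917 and arXiv:2607.21929.

\bibitem{Rousse} F. Rousse {\em et al.}, arXiv:2304.05149 and
arXiv:2512.00987.

\bibitem{Bravyi} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset and
M. Howard, Quantum {\bf 3}, 181 (2019).

\bibitem{DK} B. Dias and R. Koenig, arXiv:2307.12912.

\bibitem{ROK} O. Reardon-Smith, M. Oszmaniec and K. Korzekwa,
arXiv:2307.12702.

\bibitem{RS} O. Reardon-Smith, arXiv:2407.20934.

\bibitem{DBS} B. Dias, J. L. Bosse and J. R. Seddon, arXiv:2603.18869.

\bibitem{Oh} C. Oh, M. Oszmaniec, O. Reardon-Smith and Z. Zimbor\'as,
arXiv:2604.26813, Appendix E.

\bibitem{HJ} R. A. Horn and C. R. Johnson, {\em Matrix Analysis}, 2nd ed.
(Cambridge University Press, 2013).

\bibitem{Ring} P. Ring and P. Schuck, {\em The Nuclear Many-Body Problem}
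(Springer, 1980), Appendix E.

\bibitem{Bhatia} R. Bhatia, {\em Matrix Analysis} (Springer, 1997),
Chapter V.

\bibitem{BPS} N. Benedikter, M. Porta and B. Schlein, Commun. Math. Phys.
{\bf 331}, 1087 (2014).

\bibitem{Low} P.-O. L\"owdin, Phys. Rev. {\bf 97}, 1474 (1955).

\bibitem{ZK} S. Zhang and H. Krakauer, Phys. Rev. Lett. {\bf 90}, 136401
(2003).

\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. {\bf 63}, 2144 (1989).

\bibitem{ZMT} C. Zhao, I. Marvian and Y. Tong, arXiv:2608.19448.

\end{thebibliography}

\end{document}
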